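\documentclass[a4paper,11pt]{article}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{claim}[thm]{Claim}

\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{remark}[thm]{Remark}

\title{Contracting elements in periagroups from a pair of roots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of the theorem of Ciobanu and Genevois that determines which periagroups have a contracting element in their standard Cayley graphs. One argument covers Coxeter groups, graph products, and all other periagroups, and it uses only classical facts about Coxeter groups. The element it produces is a lift of a product of two reflections.
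\end{abstract}

\tableofcontents

\section{Introduction}

The purpose of this note is to construct, by elementary means, contracting elements in the standard Cayley graphs of periagroups. Let $G$ be a group with a finite generating set. We identify its Cayley graph with the set $G$, endowed with the word metric $d(x,y)=|x^{-1}y|$. A subset $Y \subset G$ is \emph{$D$-contracting} if every ball that misses $Y$ has a nearest-point projection on $Y$ of diameter at most $D$. An element $g$ is \emph{contracting} if $n \mapsto g^n$ is a quasi-isometric embedding and $\langle g \rangle$ is $D$-contracting for some $D$. (Using an orbit other than $\langle g \rangle \cdot 1$ amounts to conjugating $g$.)

\medskip \noindent
Periagroups, introduced in \cite{Mediangle}, include Coxeter groups, graph products, and Dyer groups. Such a group $\Pi(\Gamma,\lambda,\mathcal{G})$ is specified by a graph $\Gamma$, a labelling $\lambda$ of its edges, and a group $G_s \in \mathcal{G}$ for each vertex $s$; see Definition~\ref{def:Peria}. We call it \emph{degenerate} if some vertex $s$, with $G_s$ infinite, is joined to all the other vertices by edges labelled $2$, and the other vertex-groups generate a finite subgroup $F$. The periagroup is then simply $G_s \times F$. Here is the statement we prove, which is due to Ciobanu and Genevois \cite[Theorem~1.1]{CG}.

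\begin{thm}\label{thm:Main}
Let $\Pi=\Pi(\Gamma,\lambda,\mathcal{G})$ be a finitely generated periagroup. Choose a finite generating set $A_s$ of each vertex-group $G_s$, and give $\Pi$ the word metric defined by $\bigcup_s A_s$.
\begin{itemize}
	\item[(i)] If $\Pi$ has a contracting element, then it is infinite and not virtually a product of two infinite groups.
	\item[(ii)] If $\Pi$ is not degenerate, the converse holds.
	\item[(iii)] If $\Pi = G_s \times F$ is degenerate, then it has a contracting element if and only if $G_s$ has one with respect to $A_s$.
\end{itemize}
\end{thm}

\noindent
The degenerate case is not set apart in \cite[Theorem~1.1]{CG}, but it has to be: every non-trivial group is a periagroup over a single vertex, and the converse of (i) fails for the Heisenberg group (Example~\ref{ex:Heisenberg}). The detailed version of the theorem, in \cite[Section~6.4]{CG}, avoids this case by requiring at least two vertices.

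\medskip \noindent
The substance of Theorem~\ref{thm:Main} lies in (ii). We deduce it from a sharper statement, in which the usual coarse estimates become equalities.

\begin{thm}\label{thm:Precise}
Keep the notation of Theorem~\ref{thm:Main}. Assume that the Coxeter group defined by $(\Gamma,\lambda)$ is irreducible, infinite, and either non-affine or dihedral. Then there exists $g \in \Pi \setminus \{1\}$ with the following property.
\begin{itemize}
	\item[$(\ast)$] If $g^i$ and $g^k$ are points of $\langle g \rangle$ nearest to $x$ and $y$ respectively, and if $i<j<k$, then $d(x,y)=d(x,g^j)+d(g^j,y)$.
\end{itemize}
Moreover, $|g^n|=|n|\,|g|$ for all $n \in \mathbb{Z}$, and $\langle g \rangle$ is $2|g|$-contracting.
\end{thm}

\paragraph{Applications.} A group that is not virtually cyclic and has a contracting element in a Cayley graph is acylindrically hyperbolic \cite{BBF}, and the corresponding conjugacy growth series is transcendental \cite[Corollary~1.8]{GY}. These are the two consequences drawn from Theorem~\ref{thm:Main} in \cite{CG}, to which we refer for a discussion.

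\paragraph{Earlier work.} The proof in \cite{CG} develops a theory of paraclique graphs, of their quasi-median closures, and of metrics on their cliques. This leads to a criterion for contraction in terms of well-separated hyperplanes, in the tradition of \cite{BC, CS}. The criterion is then checked in three different ways: for Coxeter groups through the rank-one isometries of Davis complexes found by Caprace and Fujiwara \cite{CF}, for graph products through quasi-median geometry, and for the remaining periagroups through a semidirect product decomposition and a study of parabolic subgroups. More is now known about Coxeter groups. Their Morse geodesics are characterised in \cite{CCT}, whose introduction also reports a theorem of Dru\c{t}u, Spriano and Zbinden, according to which Morse quasi-geodesics in their standard Cayley graphs are contracting. None of these results is used below.

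\paragraph{On the proof of Theorem~\ref{thm:Precise}.} There are three steps. In Section~\ref{section:Criterion}, we observe that a product $ab$ satisfies $(\ast)$ as soon as $1$ lies on a geodesic from any point on the side of $a^{\pm 1}$ to any point on the side of $b^{\pm 1}$. In Section~\ref{section:Roots}, we find two reflections with this property in the Coxeter group $W$ defined by $(\Gamma,\lambda)$. Their walls are in particular strongly separated in the sense of \cite{BC}, so the geometric picture is the familiar one. However, we obtain them by a direct induction along the Coxeter diagram, carried out in the fundamental chamber of the imaginary cone (see \cite[Chapter~5]{Kac} and \cite{DyerCone}). In Section~\ref{section:Peria}, we lift the two reflections to $\Pi$. The tool is a weighted version of the retraction of a building onto an apartment; compare with the passage from Coxeter groups to buildings in \cite{CF}.

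\section{Contracting elements in Cayley graphs}\label{section:Criterion}

\noindent
In this section, $G$ is any group endowed with the word metric of a finite generating set.

\subsection{A criterion}

\noindent
For $a \in G$, set
$$H(a):= \{ x \in G \mid d(x,a) \leq |x| \text{ or } d(x,a^{-1}) \leq |x| \}.$$

\begin{prop}\label{prop:Criterion}
Let $a,b \in G \setminus \{1\}$ be such that $d(x,y)=|x|+|y|$ for all $x \in H(a)$ and $y \in H(b)$. Then $g:=ab$ is non-trivial and satisfies $(\ast)$. Moreover, $|g^n|=|n|\,|g|$ for all $n \in \mathbb{Z}$, and $\langle g \rangle$ is $2|g|$-contracting.
\end{prop}

\begin{proof}
Set $o_{2n}:=g^n$ and $o_{2n+1}:=g^na$. For every $p \in \mathbb{Z}$, left multiplication by $o_p^{-1}$ sends $(o_{p-1},o_p,o_{p+1})$ to $(b^{-1},1,a)$ or to $(a^{-1},1,b)$. Hence, for all $x,y \in G$,
\begin{equation}\label{eq:Between}
\left. \begin{array}{l} d(x,o_{p-1}) \leq d(x,o_p) \\ d(y,o_{p+1}) \leq d(y,o_p) \end{array} \right\} \ \Longrightarrow \ d(x,y)=d(x,o_p)+d(o_p,y).
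\end{equation}
The two inequalities cannot both hold when $x=y$, since we would get $x=o_p$ and then $o_{p-1}=o_p$. In other words, once the sequence $p \mapsto d(x,o_p)$ fails to decrease at some step, it increases at every later step. The same is true of the sequence read backwards.

\medskip \noindent
Let $x,y$ and $i<j<k$ be as in $(\ast)$. Since $d(x,o_{2i}) \leq d(x,o_{2i+2})$, our observation gives $d(x,o_{p-1}) \leq d(x,o_p)$ for all $p \geq 2i+2$. Symmetrically, $d(y,o_{p+1}) \leq d(y,o_p)$ for all $p \leq 2k-2$. So (\ref{eq:Between}) applies with $p=2j$, which proves $(\ast)$.

\medskip \noindent
The same observation for $x=1$ gives $|g|>|a|>0$. Applying $(\ast)$ to $x=1$ and $y=g^n$ yields $|g^n|=|g|+|g^{n-1}|$ for $n \geq 2$, hence the formula for $|g^n|$. Finally, consider a ball with centre $x$ that misses $\langle g \rangle$, and a point $y$ in it. Let $g^i,g^k$ be nearest to $x,y$. If some $j$ lay strictly between $i$ and $k$, then $(\ast)$ would give $d(x,g^j) \leq d(x,y)$, and $g^j$ would belong to the ball. Therefore the ball projects into $\{g^{i-1},g^i,g^{i+1}\}$.
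\end{proof}

\subsection{Direct products}

\noindent
The next two lemmas are well known. They serve only to pass from Theorem~\ref{thm:Precise} to Theorem~\ref{thm:Main}, and we prove them for completeness.

\begin{lemma}\label{lem:Obstruction}
If $g \in G$ is contracting, then every non-trivial power of $g$ has a virtually cyclic centraliser. Moreover, $G$ is infinite and not virtually a product of two infinite groups.
\end{lemma}

\begin{proof}
Say that $\langle g \rangle$ is $D$-contracting, and let $h$ be a non-trivial power of $g$. Passing to a further power only enlarges the centraliser, so we may assume that $|h|>D$. Let $c$ commute with $h$, and let $p \in \langle g \rangle$ be nearest to $c$. Then $hp$ is nearest to $hc$, and $d(c,hc)=d(p,hp)=|h|>D$. So the closed ball of radius $|h|$ around $c$ meets $\langle g \rangle$. It follows that $\langle g \rangle$ has finite index in the centraliser of $h$.

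\medskip \noindent
The group $G$ is infinite because $g$ has infinite order. Suppose that $P \times Q$ has finite index in $G$, with $P$ and $Q$ infinite. Some non-trivial power $h$ of $g$ lies in $P \times Q$ and has each coordinate trivial or of infinite order. Then the centralisers of $h$ in $P$ and in $Q$ are infinite and intersect trivially. This is impossible inside a virtually cyclic group, where infinite subgroups have finite index.
\end{proof}

\begin{ex}\label{ex:Heisenberg}
In the integral Heisenberg group, the centraliser of every element contains $\mathbb{Z}^2$, so no element is contracting. Yet this group is not virtually a product of two infinite groups. Indeed, its finite-index subgroups have cyclic centres, whereas the centre of a product of two infinite torsion-free nilpotent groups contains $\mathbb{Z}^2$.
\end{ex}

\begin{lemma}\label{lem:FiniteFactor}
Let $F$ be a finite group with a word metric, and give $G \times F$ the sum of the two metrics. Then $G \times F$ has a contracting element if and only if $G$ does.
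\end{lemma}

\begin{proof}
Let $\delta$ be the diameter of $F$, and write $\pi_Y$ for the nearest-point projection on~$Y$.

\begin{claim}\label{claim:Larger}
Let $Y$ be a $D$-contracting subset of a Cayley graph, with $D \geq 4$. If $d(x,y) \leq d(x,Y)+\delta$, then $\pi_Y(x) \cup \pi_Y(y)$ has diameter at most $D':=(\delta+2)D$.
\end{claim}

\noindent
If $d(u,v) \leq 1$, then $\pi_Y(u) \cup \pi_Y(v)$ has diameter at most $D$: either the unit ball around $u$ misses $Y$, or both projections lie within distance $2$ of $v$. Now, a geodesic from $x$ to $y$ contains a vertex $y'$ with $d(y',y) \leq \delta+1$ such that $y'=x$ or $d(x,y')<d(x,Y)$. The set $\pi_Y(x) \cup \pi_Y(y')$ has diameter at most $D$, and each step from $y'$ to $y$ adds at most $D$. This proves the claim.

\medskip \noindent
Identify $G$ with $G \times \{1\}$, and suppose that $g$ is contracting in $G$, with constant $D \geq 4$. A point $(x,e)$ has the same projection on $\langle g \rangle$ as $x$. If a ball with centre $(x,e)$ misses $\langle g \rangle$ and contains $(y,e')$, then $d(x,y) \leq d(x,\langle g \rangle)+\delta$. By Claim~\ref{claim:Larger}, the projection of this ball has diameter at most $2D'$. So $g$ is contracting in $G \times F$.

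\medskip \noindent
Conversely, suppose that $h=(g,e)$ is contracting in $G \times F$, with constant $D \geq 4$. We have $0 \leq d(x,h^n)-d(x,g^n) \leq \delta$ for all $x \in G$ and $n \in \mathbb{Z}$. In particular, $n \mapsto g^n$ is a quasi-isometric embedding. Also, if $g^i \in \pi_{\langle g \rangle}(x)$, then Claim~\ref{claim:Larger} applied with $y=h^i$ shows that $h^i$ is within $D'$ of $\pi_{\langle h \rangle}(x)$. If a ball of $G$ misses $\langle g \rangle$, then the ball of $G \times F$ with the same centre and radius misses $\langle h \rangle$. So the projection of the former on $\langle g \rangle$ has diameter at most $D+2D'$.
\end{proof}

\section{A pair of roots}\label{section:Roots}

\subsection{Root systems}

\noindent
Let $(W,S)$ be a Coxeter system with $S$ finite, with Coxeter matrix $m$ and length function~$\ell$. Its \emph{diagram} joins $s$ to $t$ when $3 \leq m(s,t) \leq \infty$, and $W$ is \emph{irreducible} if the diagram is connected. We recall the usual notation from \cite[Chapter~5]{Hum}.

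\medskip \noindent
Let $V$ be the real vector space with basis $(\alpha_s)_{s \in S}$, endowed with the symmetric bilinear form given by $B(\alpha_s,\alpha_t)=-\cos(\pi/m(s,t))$. For $s \neq t$ this number is $\leq 0$, and it is negative exactly when $s$ and $t$ are joined in the diagram. The group $W$ acts faithfully on $V$ and preserves $B$. The \emph{roots} are the vectors $w\alpha_s$. Each root $\alpha$ satisfies $B(\alpha,\alpha)=1$ and defines a reflection
$$r_\alpha : v \mapsto v-2B(\alpha,v)\alpha$$
that belongs to $W$, with $r_{\alpha_s}=s$. A non-zero vector is \emph{positive} if its coordinates are $\geq 0$, and its \emph{height} $\mathrm{ht}$ is the sum of its coordinates. Every root is positive or the opposite of a positive root, and we denote by $\Phi^+$ the set of positive roots. The \emph{inversion set} of $w \in W$ is
$$N(w):= \{ \gamma \in \Phi^+ \mid w^{-1}\gamma \notin \Phi^+ \}.$$
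We write $\gamma(w,s)$ for the positive root among $\pm w\alpha_s$. The facts we need are the following.

\begin{itemize}
	\item[(C1)] Each $s \in S$ permutes $\Phi^+ \setminus \{\alpha_s\}$. Hence $N(w) \triangle N(ws)= \{\gamma(w,s)\}$. Moreover, $\# N(w)=\ell(w)$, and more generally $\#(N(v) \triangle N(w))= \ell(v^{-1}w)$. If $\alpha \in \Phi^+ \setminus N(w)$, then $\ell(r_\alpha w)>\ell(w)$. See \cite[Sections~5.6 and~5.7]{Hum}.
	\item[(C2)] A word over $S$ that is not reduced can be turned, by braid moves, into a word with two equal consecutive letters. This is Tits' theorem \cite[Theorem~3.4.2]{Davis}.
	\item[(C3)] Only finitely many positive roots have height below a given bound. Indeed, their reflections lie in a compact subset of $\mathrm{GL}(V)$, and $W$ is a discrete subgroup of $\mathrm{GL}(V)$ \cite[Section~6.2]{Hum}.
	\item[(C4)] Let $W$ be irreducible. If some positive vector is orthogonal to all of $V$, then $W$ is affine \cite[Lemma~6.1.1]{Krammer}. If $W$ is affine, then it is virtually $\mathbb{Z}^{\#S-1}$, and $m$ takes only finite values unless $\#S=2$ \cite[Chapter~4 and Section~6.5]{Hum}.
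\end{itemize}

\subsection{Finding the two roots}

\noindent
Our goal is now to prove the following statement:

\begin{prop}\label{prop:Roots}
Assume that $W$ is irreducible, infinite, and either non-affine or dihedral. There exist $\alpha,\beta \in \Phi^+$ such that $N(v) \cap N(w)=\emptyset$ whenever $\alpha \in N(v)$ and $\beta \in N(w)$.
\end{prop}

\noindent
Inversion sets are related to the form $B$ by an observation from the theory of dominance of Brink and Howlett \cite{BH}.

\begin{lemma}\label{lem:Dominance}
If $\alpha,\gamma \in N(w)$, then $B(\alpha,\gamma)>-1$.
\end{lemma}

\begin{proof}
Otherwise, choose $\alpha,\gamma$ in the finite set $N(w)$ with $k:=-B(\alpha,\gamma) \geq 1$ and with $\mathrm{ht}(\alpha+\gamma)$ maximal. The roots $r_\alpha \gamma=\gamma+2k\alpha$ and $r_\gamma \alpha=\alpha+2k\gamma$ are positive combinations of $\alpha$ and $\gamma$, so they belong to $N(w)$. They satisfy $B(r_\alpha\gamma,r_\gamma\alpha)=3k-4k^3 \leq -1$ and their sum has larger height, a contradiction.
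\end{proof}

\noindent
We therefore look for $\alpha$ and $\beta$ such that every positive root $\gamma$ satisfies $B(\alpha,\gamma) \leq -1$ or $B(\beta,\gamma) \leq -1$. It is easier to work with a combination of the two roots than with the roots themselves.

\begin{definition}
A vector $z \in V$ is \emph{admissible} if $B(z,\alpha_s) \leq 0$ for all $s \in S$ and if it has an \emph{expression} $z=p\alpha+q\beta$ with $p,q>0$ and $\alpha,\beta \in \Phi^+$.
\end{definition}

\noindent
Notice that positive multiples of admissible vectors are admissible. In the next three lemmas, $W$ is irreducible, infinite, and non-affine.

\begin{lemma}\label{lem:Exists}
Admissible vectors exist.
\end{lemma}

\begin{proof}
By (C4) and compactness, there is some $c>0$ such that $\max_s |B(v,\alpha_s)| \geq c \cdot \mathrm{ht}(v)$ for every positive vector $v$. The set $\Phi^+$ is infinite by (C1), so heights are unbounded on it by (C3). Hence $|B(\gamma,\alpha_s)|>1$ for some $\gamma \in \Phi^+$ and $s \in S$. As $\gamma \neq \alpha_s$, the root $s\gamma$ is also positive, and $B(s\gamma,\alpha_s)=-B(\gamma,\alpha_s)$. So there exist pairs of positive roots $\alpha,\beta$ with $B(\alpha,\beta) \leq -1$.

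\medskip \noindent
By (C3), we can choose such a pair so that $z:=\alpha+\beta$ has minimal height. Suppose that $B(z,\alpha_t)>0$ for some $t \in S$. Since $B(z,\alpha)=B(z,\beta)=1+B(\alpha,\beta) \leq 0$, the root $\alpha_t$ is neither $\alpha$ nor $\beta$. So $t\alpha,t\beta$ is another such pair, and $\mathrm{ht}(tz)<\mathrm{ht}(z)$. This contradiction shows that $z$ is admissible.
\end{proof}

\noindent
The second half of this proof is an easy case of Dyer's theorem on imaginary cones of reflection subgroups \cite[Theorem~6.3]{DyerCone}. The next two lemmas are the heart of our argument.

\begin{lemma}\label{lem:Small}
Every admissible vector $z$ has an expression $z=p\alpha+q\beta$ with $p+q<1$. For such an expression, $B(z,v) \leq -1$ implies $B(\alpha,v)<-1$ or $B(\beta,v)<-1$.
\end{lemma}

\begin{proof}
Take any expression $z=p\alpha+q\beta$, say with $p \geq q$, and set $k:=-B(\alpha,\beta)$. As $\alpha$ is positive, we have $0 \geq B(z,\alpha)=p-kq$. So $k>0$ and $p/(2k) \leq q/2$. Therefore $r_\alpha\beta=\beta+2k\alpha$ is a positive root, and
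$$z= \frac{p}{2k} \, r_\alpha \beta + \left( q- \frac{p}{2k} \right) \beta$$
is a new expression of $z$. Its coefficients add up to $q \leq (p+q)/2$, so the first assertion follows by iteration. For the second, if $B(\alpha,v)$ and $B(\beta,v)$ are both $\geq -1$, then $B(z,v) \geq -(p+q)>-1$.
\end{proof}

\begin{lemma}\label{lem:Interior}
Some admissible vector $z$ satisfies $B(z,\alpha_s)<0$ for all $s \in S$.
\end{lemma}

\begin{proof}
Choose an admissible $z$ for which $T:=\{s \in S \mid B(z,\alpha_s)<0\}$ is as large as possible. By (C4), $T$ is non-empty. If $T \neq S$, irreducibility provides $t \in T$ and $u \in S \setminus T$ with $B(\alpha_t,\alpha_u)<0$. Rescale $z$ so that $B(z,\alpha_t)=-1$, and write $z=p\alpha+q\beta$ as in Lemma~\ref{lem:Small}. Up to exchanging the two terms, $k:=-B(\alpha,\alpha_t)>1$. Then $r_\alpha\alpha_t=\alpha_t+2k\alpha$ is a positive root. Consider
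$$z':= \frac{p}{2k} \, r_\alpha \alpha_t + q\beta = z+ \frac{p}{2k} \, \alpha_t.$$
We have $B(z',\alpha_t)=-1+p/(2k)<0$. For $s \neq t$ we have $B(z',\alpha_s) \leq B(z,\alpha_s)$, with strict inequality when $s=u$. So $z'$ is admissible and $B(z',\alpha_s)<0$ for all $s \in T \cup \{u\}$, contradicting the choice of $z$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:Roots}.]
If $W$ is infinite dihedral, take the two simple roots. The Cayley graph of $W$ is a line, and $v,w$ lie on opposite sides of $1$. So $\ell(v^{-1}w)=\ell(v)+\ell(w)$, and $N(v) \cap N(w)=\emptyset$ by (C1).

\medskip \noindent
Otherwise, rescale the vector $z$ of Lemma~\ref{lem:Interior} so that $B(z,\alpha_s) \leq -1$ for all $s \in S$, and write $z=p\alpha+q\beta$ as in Lemma~\ref{lem:Small}. Let $\gamma \in \Phi^+$. From $1=B(\gamma,\gamma) \leq \mathrm{ht}(\gamma)^2$ we get $B(z,\gamma) \leq -\mathrm{ht}(\gamma) \leq -1$. Hence $B(\alpha,\gamma)<-1$ or $B(\beta,\gamma)<-1$. If $\alpha \in N(v)$ and $\beta \in N(w)$, Lemma~\ref{lem:Dominance} then shows that $\gamma \notin N(v)$ or $\gamma \notin N(w)$.
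\end{proof}

\section{From Coxeter groups to periagroups}\label{section:Peria}

\subsection{Weighted inversion sets}

\begin{definition}[\cite{Mediangle}]\label{def:Peria}
Let $\Gamma$ be a simplicial graph with vertex-set $S$, let $\lambda$ label its edges by integers $\geq 2$, and let $\mathcal{G}=\{G_s \mid s \in S\}$ be a family of non-trivial groups. Suppose that $G_s$ and $G_t$ have order two whenever $\{s,t\}$ is an edge with label $>2$. The \emph{periagroup} $\Pi(\Gamma,\lambda,\mathcal{G})$ is the quotient of the free product of the $G_s$ by the relations
$$aba \cdots = bab \cdots \qquad (\lambda(\{s,t\}) \text{ letters on each side}),$$
for all edges $\{s,t\}$ and all non-trivial $a \in G_s$ and $b \in G_t$.
\end{definition}

\noindent
The Coxeter system $(W,S)$ \emph{defined by $(\Gamma,\lambda)$} has $m(s,t)=\lambda(\{s,t\})$ if $\{s,t\}$ is an edge, and $m(s,t)=\infty$ if $s$ and $t$ are distinct and non-adjacent. From now on, $\Pi$ and its metric are as in Theorem~\ref{thm:Main}. In particular, $S$ is finite (see Remark~\ref{rem:Finite}). We denote by $\| \cdot \|$ the $\ell^1$-norm on functions $\Phi^+ \to \mathbb{R}$. Everything we need to know about $\Pi$ is contained in the next statement.

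\begin{prop}\label{prop:Weights}
One can associate to each $x \in \Pi$ a function $\mu_x : \Phi^+ \to \mathbb{Z}_{\geq 0}$ in such a way that:
\begin{itemize}
	\item[(i)] the support of $\mu_x$ is the inversion set of an element of $W$;
	\item[(ii)] $\|\mu_x-\mu_y\| \leq d(x,y)$ and $\|\mu_x\|=|x|$ for all $x,y \in \Pi$;
	\item[(iii)] for every $w \in W$, some $x \in \Pi$ satisfies $\mu_x=\mathbf{1}_{N(w)}$ and $\mu_{x^{-1}}=\mathbf{1}_{N(w^{-1})}$.
\end{itemize}
\end{prop}

\noindent
This is closely related to the normal form of \cite[Proposition~5.8]{Mediangle} and, for cyclic vertex-groups, to \cite{DyerRefl, PS}. We give a direct proof, by van der Waerden's method of letting a group act on its expected normal forms \cite{vdW}.

\begin{proof}
If $G_s$ has order $>2$, then all the edges at $s$ have label $2$, so there is a homomorphism $W \to \mathbb{Z}/2\mathbb{Z}$ killing every generator but $s$. Consequently, two distinct generators can be conjugate in $W$ only if both their vertex-groups have order two. We can therefore attach to every positive root $\gamma=\pm w\alpha_s$ the group $G_\gamma:=G_s$, with the word length given by $A_s$. This is unambiguous once all groups of order two are identified with each other.

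\medskip \noindent
Let $\Omega$ be the set of those $f \in \prod_{\gamma \in \Phi^+} G_\gamma$ whose support $\{\gamma \mid f(\gamma) \neq 1\}$ is an inversion set $N(w)$. By (C1), $f$ determines $w$, which we call the \emph{shape} of $f$. For $a \in G_s$, let $f \cdot a$ be obtained from $f$ by multiplying the coordinate $\gamma(w,s)$ on the right by $a$. By (C1), $f \cdot a$ belongs to $\Omega$ and has shape $w$ or $ws$. Since $\gamma(ws,s)=\gamma(w,s)$, this defines a right action of each $G_s$ on $\Omega$.

\begin{claim}\label{claim:Action}
These actions extend to an action of $\Pi$.
\end{claim}

\noindent
Let $\{s,t\}$ be an edge, let $a \in G_s$ and $b \in G_t$ be non-trivial, and let $f$ have shape $w$. If $m(s,t)=2$, then $s\alpha_t=\alpha_t$ and $t\alpha_s=\alpha_s$, so $\gamma(\cdot,s)$ and $\gamma(\cdot,t)$ are constant on $w\langle s,t \rangle$, with distinct values. Thus $a$ and $b$ modify two fixed distinct coordinates, and $f \cdot ab=f \cdot ba$. If $m(s,t)>2$, then $G_s$ and $G_t$ have order two, so $a$ and $b$ always multiply the shape by $s$ and $t$ respectively. The two sides of the relation therefore send $f$ to elements of the same shape. They only modify coordinates in groups of order two, and such coordinates are determined by the shape. This proves Claim~\ref{claim:Action}.

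\medskip \noindent
Let $f_x$ be the image under $x \in \Pi$ of the element of $\Omega$ with empty support, and let $\mu_x(\gamma)$ be the length of $f_x(\gamma)$ in $G_\gamma$. Item (i) holds by construction. Multiplying $x$ on the right by a generator or its inverse changes at most one value of $\mu_x$, by at most $1$. Hence $\|\mu_x-\mu_y\| \leq d(x,y)$, and in particular $\|\mu_x\| \leq |x|$.

\medskip \noindent
Call a product $x=a_1 \cdots a_n$, with $a_i \in G_{s_i} \setminus \{1\}$, \emph{reduced} if the word $s_1 \cdots s_n$ is reduced in $W$. In this case, by (C1), the roots $\gamma_i:=\gamma(s_1 \cdots s_{i-1},s_i)$ are distinct and $N(s_1 \cdots s_i)=\{\gamma_1, \ldots, \gamma_i\}$ for each $i$. By induction on $n$,
\begin{equation}\label{eq:Reduced}
f_x \text{ has shape } s_1 \cdots s_n, \text{ and } f_x(\gamma_i)=a_i \text{ for } 1 \leq i \leq n.
\end{equation}
Every $x \in \Pi$ is a reduced product. Indeed, write $x=a_1 \cdots a_n$ with $n$ minimal. A braid move on $s_1 \cdots s_n$ is realised by a defining relation of $\Pi$, because a move of length $>2$ only involves groups of order two. If $s_1 \cdots s_n$ were not reduced, (C2) would thus allow us to bring together two letters from the same vertex-group, and to shorten the product.

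\medskip \noindent
By (\ref{eq:Reduced}), $\|\mu_x\|$ is then the sum of the lengths of the $a_i$ in their vertex-groups, which is at least $|x|$. This completes the proof of (ii). For (iii), take a reduced word $s_1 \cdots s_n$ for $w$, choose each $a_i \in G_{s_i}$ of length $1$, and apply (\ref{eq:Reduced}) to $x=a_1 \cdots a_n$ and to $x^{-1}=a_n^{-1} \cdots a_1^{-1}$.
\end{proof}

\begin{remark}\label{rem:Finite}
This proof does not use the finiteness of $S$. It shows that, if $\Pi$ is generated by the $G_s$ with $s \in S'$, then every $f_x$ has its shape in $\langle S' \rangle$, which forces $S'=S$. So a finitely generated periagroup does have a finite defining graph.
\end{remark}

\subsection{Proofs of the theorems}

\begin{proof}[Proof of Theorem~\ref{thm:Precise}.]
Let $\alpha,\beta$ be given by Proposition~\ref{prop:Roots}. As reflections are involutions, Proposition~\ref{prop:Weights}(iii) provides $a,b \in \Pi$, necessarily non-trivial, such that
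$$\mu_a=\mu_{a^{-1}}=\mathbf{1}_{N(r_\alpha)} \quad \text{and} \quad \mu_b=\mu_{b^{-1}}=\mathbf{1}_{N(r_\beta)}.$$
Let $x \in H(a)$ and $y \in H(b)$, and let $N(v)$ and $N(w)$ be the supports of $\mu_x$ and $\mu_y$. Using Proposition~\ref{prop:Weights}(ii), then the fact that $\mu_x \geq 1$ on $N(v)$, and then (C1), we find
\begin{align*}
0 \geq \|\mu_x-\mathbf{1}_{N(r_\alpha)}\|-\|\mu_x\| &= \#\big(N(r_\alpha) \setminus N(v)\big)-\#\big(N(r_\alpha) \cap N(v)\big) \\ &= \ell(r_\alpha v)-\ell(v).
\end{align*}
So $\alpha \in N(v)$ by (C1). Likewise, $\beta \in N(w)$. By the choice of $\alpha$ and $\beta$, the functions $\mu_x$ and $\mu_y$ have disjoint supports, whence
$$d(x,y) \geq \|\mu_x-\mu_y\| = \|\mu_x\|+\|\mu_y\| = |x|+|y| \geq d(x,y).$$
Proposition~\ref{prop:Criterion} shows that $g=ab$ has the required properties.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Main}.]
Items (i) and (iii) follow from Lemmas~\ref{lem:Obstruction} and~\ref{lem:FiniteFactor}. For (ii), assume that $\Pi$ is non-degenerate, infinite, and not virtually a product of two infinite groups. By its presentation, $\Pi$ is the direct product of the periagroups given by the components of the diagram of $W$, and its metric is the sum of their metrics. Exactly one factor is infinite, and by non-degeneracy it has at least two vertices. By Lemma~\ref{lem:FiniteFactor}, we may replace $\Pi$ with this factor, which has finite index. So $W$ is irreducible and $\# S \geq 2$.

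\medskip \noindent
Suppose that $W$ is finite, or affine with $\#S \geq 3$. Then $m$ takes only finite values, so by irreducibility every vertex of $\Gamma$ lies on an edge with label $>2$. All the vertex-groups then have order two, and $\Pi=W$ is finite or virtually $\mathbb{Z}^k$ with $k \geq 2$. Both possibilities are excluded by our assumptions. Thus $W$ is infinite and either non-affine or dihedral, and Theorem~\ref{thm:Precise} provides a contracting element.
\end{proof}

\addcontentsline{toc}{section}{References}

{\footnotesize
\begin{thebibliography}{vdW48}

\bibitem[BBF15]{BBF}
M.~Bestvina, K.~Bromberg, and K.~Fujiwara.
\newblock Constructing group actions on quasi-trees and applications to mapping class groups.
\newblock {\em Publ. Math. Inst. Hautes \'Etudes Sci.}, 122:1--64, 2015.

\bibitem[BC12]{BC}
J.~Behrstock and R.~Charney.
\newblock Divergence and quasimorphisms of right-angled {A}rtin groups.
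\newblock {\em Math. Ann.}, 352(2):339--356, 2012.

\bibitem[BH93]{BH}
B.~Brink and R.~Howlett.
\newblock A finiteness property and an automatic structure for {C}oxeter groups.
\newblock {\em Math. Ann.}, 296(1):179--190, 1993.

\bibitem[CCT26]{CCT}
C.~Cashen, M.~Chu, and J.~Tao.
\newblock Hyperbolic models and stability recognition for {C}oxeter groups.
\newblock {\em arXiv:2608.17036}, 2026.

\bibitem[CF10]{CF}
P.-E. Caprace and K.~Fujiwara.
\newblock Rank-one isometries of buildings and quasi-morphisms of {K}ac-{M}oody groups.
\newblock {\em Geom. Funct. Anal.}, 19(5):1296--1319, 2010.

\bibitem[CG25]{CG}
L.~Ciobanu and A.~Genevois.
\newblock Contracting elements and conjugacy growth in {C}oxeter groups, graph products, and further groups.
\newblock {\em arXiv:2504.15636}, 2025.

\bibitem[CS15]{CS}
R.~Charney and H.~Sultan.
\newblock Contracting boundaries of {CAT}(0) spaces.
\newblock {\em J. Topol.}, 8(1):93--117, 2015.

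\bibitem[Dav08]{Davis}
M.~Davis.
\newblock {\em The geometry and topology of {C}oxeter groups}.
\newblock Princeton University Press, 2008.

\bibitem[Dye90]{DyerRefl}
M.~Dyer.
\newblock Reflection subgroups of {C}oxeter systems.
\newblock {\em J. Algebra}, 135(1):57--73, 1990.

\bibitem[Dye12]{DyerCone}
M.~Dyer.
\newblock Imaginary cone and reflection subgroups of {C}oxeter groups.
\newblock {\em arXiv:1210.5206}, 2012.

\bibitem[Gen22]{Mediangle}
A.~Genevois.
\newblock Rotation groups, mediangle graphs, and periagroups: a unified point of view on {C}oxeter groups and graph products of groups.
\newblock {\em arXiv:2212.06421}, 2022.

\bibitem[GY22]{GY}
I.~Gekhtman and W.~Yang.
\newblock Counting conjugacy classes in groups with contracting elements.
\newblock {\em J. Topol.}, 15(2):620--665, 2022.

\bibitem[Hum90]{Hum}
J.~Humphreys.
\newblock {\em Reflection groups and {C}oxeter groups}.
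\newblock Cambridge University Press, 1990.

\bibitem[Kac90]{Kac}
V.~Kac.
\newblock {\em Infinite-dimensional {L}ie algebras}.
\newblock Cambridge University Press, third edition, 1990.

\bibitem[Kra09]{Krammer}
D.~Krammer.
\newblock The conjugacy problem for {C}oxeter groups.
\newblock {\em Groups Geom. Dyn.}, 3(1):71--171, 2009.

\bibitem[PS22]{PS}
L.~Paris and M.~Soergel.
\newblock Word problem and parabolic subgroups in {D}yer groups.
\newblock {\em arXiv:2212.10862}, 2022.

\bibitem[vdW48]{vdW}
B.~L. van~der Waerden.
\newblock Free products of groups.
\newblock {\em Amer. J. Math.}, 70:527--528, 1948.

\end{thebibliography}
}

\end{document}
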